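\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Cone}{C1}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\dmc}{\dim_{\mathrm{mc}}}
\newcommand{\lf}{\mathrm{lf}}
\DeclareMathOperator{\mcd}{mcd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}

\title[The falling of macroscopic dimension]{The falling of macroscopic dimension and the stable homotopy groups of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

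\begin{document}

\begin{abstract}
Gromov conjectured that the universal covering of a closed $n$--manifold never has macroscopic dimension $n-1$, and Bolotov found a counterexample. We characterize all counterexamples, in every dimension and for every fundamental group. For $n\ge5$ they are the manifolds whose universal covering is spin and has a nonzero secondary class in coarse homology. For $n=4$ the intersection form also enters. We settle the corresponding existence problem in every codimension $1\le c<n$: a $c$--connected universal covering can have macroscopic dimension $n-c$ if and only if either $n\ge 2c+2$ and the stable stem $\pi^s_c$ is nonzero, or $n=2c+2$ and $c$ is odd.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is a notion of dimension due to Gromov \cite{G}.

\begin{defn}
The \emph{macroscopic dimension} $\dmc X$ of a metric space $X$ is the least $k$ for which $X$ has a proper continuous map to a $k$--dimensional polyhedron with fibres of uniformly bounded diameter.
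\end{defn}

Throughout, $M$ is a closed connected smooth $n$--manifold, $\pi$ is its fundamental group, and $X$ is its universal covering with a lifted Riemannian metric. Following \cite{B2}, we give the name C1 to the conjecture which arose from a question in \cite{G}. We do not require $\pi$ to be torsion-free.

\begin{Cone}
If $\dmc X<n$, then $\dmc X<n-1$.
\end{Cone}

Bolotov proved C1 for $n=3$ \cite{B1}. He then refuted it by a $4$--manifold with $\pi=\Z*\Z^3$ and $\dmc X=3$, and by its products with tori \cite{B2}. Dranishnikov \cite{D2} has recently extended that construction to many other groups. In the positive direction, Bolotov and Dranishnikov \cite{BD2} proved C1 when $n\ge5$ and $X$ is not spin. Daher and Dranishnikov \cite{DD} treat non-spin $X$ for $n=4$ and residually finite $\pi$. For spin $X$ and $n\ge5$ there are sufficient conditions for $\dmc X\le n-2$ in terms of $K$--homology \cite{BD1,D1,DH}. The hypothesis of C1 is well understood: it holds exactly when the fundamental class of $X$ vanishes in the coarse homology of $\pi$ (see \cite{D1} and \cite[Theorem 2.20]{D2}).

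We give a necessary and sufficient condition for the conclusion. If $X$ is spin and $\dmc X<n$, the framed circles used in \cite{B2} assemble to a class $\kappa(M)$ in a quotient of the coarse homology group $HX_{n-1}(\pi;\Z_2)$. We prove that, for $n\geq 4$, C1 fails for $M$ if and only if either $X$ is spin and $\kappa(M)\ne0$, or $n=4$, $\dmc X<4$, the intersection form of $X$ is semidefinite, and $\pi$ has macroscopic dimension greater than $2$.

This is the case $c=1$ of a criterion for the inequality $\dmc X<n-c$ which applies to all $c$--connected $X$ (Theorem \ref{th:crit}). With its help we find all pairs $(n,c)$ for which a $c$--connected $X$ can have macroscopic dimension $n-c$. For $n\ge2c+3$ this is possible exactly when $\pi^s_c\neq0$. So C1 fails because $\pi_1^s\ne0$, whereas for highly connected coverings the falling predicted by Gromov does take place in codimensions $4$, $5$, $12$ and $61$ (see \cite{WX} for the last). The precise statements are in Section \ref{sec:main}.

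We use bounded surgery, which was applied to this problem in \cite{BD2}, together with the normal types and the handle trading of Kreck's stable classification \cite{K}. The class $\kappa$ is a coarse analogue of the secondary bordism invariant of spin $4$--manifolds (compare Teichner \cite{T}). In the middle dimension, which includes $n=4$, surgery only gives a result up to connected sums with products of spheres. We remove these summands by a counting argument in $\pi$.

\subsection*{Bounded maps, proper bordism and the class $\kappa$}

Orient $X$, lift a smooth triangulation of $M$ to it, and let $V$ be the set of vertices of $X$. Let $\Delta$ be the simplicial complex in which every finite subset of $V$ spans a simplex. The simplices whose vertex sets have diameter at most $r$ form the Rips complex $\Delta_r$. It is locally finite and finite dimensional, and it contains $X$ for large $r$. For $y\in\Delta$ let $\supp y$ be the vertex set of the smallest simplex containing $y$.

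Two maps $F,G\colon Y\to\Delta$ are \emph{close} if the sets $\supp F(y)\cup\supp G(y)$ have uniformly bounded diameter. The linear homotopy between them then lies in some $\Delta_r$, and it is proper if $F$ is. A map from a subset of some $\Delta_r$ to $\Delta$ is \emph{bounded} if it is close to the inclusion. The word \emph{near} refers to a bound on the distance which is independent of the point, cell or handle in question. Each construction below has finitely many stages, and the bound may grow at each stage.

When $k$ is fixed, $K(S)$ denotes the $k$--skeleton of the simplex spanned by a finite set $S\subset V$. It is $(k-1)$--connected, and any retraction $V\to S$ induces a retraction $\Delta^{(k)}\to K(S)$. Hence a map to $K(S)$ which is nullhomotopic in $\Delta^{(k)}$ is nullhomotopic in $K(S)$. A class in $\pi_*(\Delta^{(k)})$ is \emph{carried by} $S$ if it comes from $K(S)$. The following facts are standard (compare \cite{B2,BD2}).

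\begin{enumerate}
\renewcommand{\theenumi}{\Alph{enumi}}
\item\label{A} Let $F\colon Y\to\Delta$ be a map. Suppose that $Y$ is built from $Y_0$ by finitely many layers of cells of dimension at most $k$, or of handles of index at most $k$, whose $F$--images have supports of uniformly bounded diameter. Then every map $Y_0\to\Delta^{(k)}$ close to $F$ extends to a map $Y\to\Delta^{(k)}$ close to $F$. Indeed, each cell can be filled in a nearby $K(S)$. In the same way a bounded map $X\to\Delta^{(k)}$ can be made cellular.

\item\label{B} If $X$ is $c$--connected, then for every $R$ there is $R'$ such that a singular sphere of dimension at most $c$ in an $R$--ball contracts in the concentric $R'$--ball. Indeed, the $c$--skeleton of a finite subcomplex contracts in a larger finite subcomplex, and $\pi$ acts cocompactly. Consequently there are bounded cellular maps $\iota\colon\Delta_r^{(c+1)}\to X$ for all $r$.

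\item\label{C} We have $\dmc X\le k$ if and only if there is a bounded map $X\to\Delta^{(k)}$. Such a map is proper and has uniformly bounded fibres. Conversely, let $\phi\colon X\to P$ be a map with these two properties, where $\dim P\le k$. Since $\phi$ is closed, $P$ is covered by open sets with uniformly bounded preimages. Take a subordinate partition of unity $\{t_i\}$ with at most $k+1$ functions nonzero at any point. Then $\sum(t_i\circ\phi)v_i$ is a bounded map, provided that $v_i\in V$ is chosen near the support of $t_i\circ\phi$.
\end{enumerate}

\begin{defn}
The \emph{macroscopic dimension} $\mcd\pi$ of the group $\pi$ is the least $k$ (possibly $\infty$) such that every $\Delta_r$ has a bounded map to $\Delta^{(k)}$.
\end{defn}

This number depends only on $\pi$, because $V$ is quasi-isometric to $\pi$. By \eqref{C} we have $\dmc X\le\mcd\pi$.

\begin{rem}\label{rem:finite}
Suppose that $B\pi$ is a finite complex. Its universal covering $E\pi$ is uniformly contractible. So there are cellular maps between $E\pi$ and the complexes $\Delta_r$ which are mutually inverse up to bounded homotopy and increase of $r$, and $E\pi$ may replace the system $\{\Delta_r\}$. In particular $\mcd\pi=\cd\pi$. Indeed, the identity of $B\pi$ deforms into the skeleton of dimension $\cd\pi$, while the identity of $E\pi$ does not deform properly into a lower skeleton, since $H_c^{\cd\pi}(E\pi)\ne0$.
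\end{rem}

Suppose that $X$ is $c$--connected, $c\ge1$. Let $G\subset\pi_{c+1}(BO)$ be the image of $\pi_{c+1}(X)$ under the classifying map of the stable normal bundle. This map has a Moore--Postnikov factorization $X\to\B\to BO$, where $\B$ is $c$--connected, $\pi_{c+1}(\B)=G$, and $\pi_j(\B)=\pi_j(BO)$ for $j>c+1$. Thus $X$ is a $\B$--manifold. For $c=1$ we have $\B=BSpin$ if $X$ is spin, and $\B=BSO$ otherwise.

For a locally finite, finite dimensional complex $P$, let $\Omega^{\lf}_*(P)$ denote the bordism groups of proper maps of $\B$--manifolds to $P$. They have the usual relative versions and exact sequences. Taking the Pontryagin manifolds, that is, the transverse preimages of the barycentres $\hat\tau$ of the $p$--simplices, gives an isomorphism
\[
\Omega_j^{\lf}(P^{(p)},P^{(p-1)})\cong\prod_{\dim\tau=p}\Omega^\B_{j-p}.
\]
So the skeleta yield an Atiyah--Hirzebruch spectral sequence with $E^2_{p,q}=H_p^{\lf}(P;\Omega_q^\B)$. The inclusion of $X$ defines a class
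\[
[X]\in\varinjlim_r\Omega_n^{\lf}(\Delta_r).
\]
Let $\F_k$ be the subgroup of classes represented by maps into the $k$--skeleton. The coarse homology of $\pi$ is $HX_*(\pi;A)=\varinjlim H^{\lf}_*(\Delta_r;A)$. As $H_*^{\lf}(\Delta_r;\Z_2)$ is the dual of $H^*_c(\Delta_r;\Z_2)$, reduction mod $2$ followed by the dual of $\Sq^2$ defines
\[
\Sq_2\colon HX_{n+1}(\pi;\Z)\to HX_{n-1}(\pi;\Z_2).
\]

\begin{defn}
Let $X$ be spin with $\dmc X<n$. Choose a bounded map $g\colon X\to\Delta^{(n-1)}$ transverse to the barycentres of the $(n-1)$--simplices $\tau$. Each $g^{-1}(\hat\tau)$ is a closed framed $1$--manifold in $X$, so it has a class in $\Omega_1^{\mathrm{Spin}}=\Z_2$. Put
\[
\kappa(M)=\Big[\sum_\tau\,[g^{-1}(\hat\tau)]\,\tau\Big]\in HX_{n-1}(\pi;\Z_2)\big/\Sq_2HX_{n+1}(\pi;\Z).
\]
\end{defn}

\begin{lem}\label{lem:ss}
\begin{enumerate}
\item If $\dmc X\le k$, then $[X]\in\F_k$.
\item If $\Omega_c^\B=0$, and in particular if $\pi_c^s=0$, then $\F_{n-c}=\F_{n-c-1}$.
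\item Let $c=1$, let $X$ be spin and let $\dmc X<n$. Then $\kappa(M)$ is well defined, and it vanishes if and only if $[X]\in\F_{n-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{C} and the linear homotopy. The group $\F_{n-c}/\F_{n-c-1}$ is a subquotient of $HX_{n-c}(\pi;\Omega_c^\B)$, and $\pi_c^s\to\Omega_c^\B$ is onto since $\B$ is $c$--connected. This gives (2).

For (3), the only differential entering $E_{n-1,1}$ after the first page is $d_2\colon E^2_{n+1,0}\to E^2_{n-1,1}$. For finite pairs it is reduction mod $2$ followed by the dual of $\Sq^2$ \cite{T}. By naturality and excision the same holds for $P=\Delta_r$, because $H_*^{\lf}(P;\Z_2)=\varprojlim H_*(P,Q;\Z_2)$, where $Q$ runs over the subcomplexes containing all but finitely many simplices. Hence the Pontryagin manifolds define an injection of $\F_{n-1}/\F_{n-2}$ into the cokernel of $\Sq_2$. It sends $[X]$ to $\kappa(M)$.
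\end{proof}

\section{The construction of bounded maps}

In this section $X$ is $c$--connected, $c\ge1$, and $k=n-c-1\ge0$. Note that $2k\ge n$ is equivalent to $n\ge2c+2$, and also to $k\ge c+1$.

\begin{lem}\label{lem:surgery}
Let $2k\ge n$ and $[X]\in\F_k$. Then there are a locally finite family of disjoint smooth $n$--balls $D_j\subset X$ of uniformly bounded diameter and a bounded map
\[
g\colon X\setminus\bigcup\Int D_j\to\Delta^{(k)}
\]
such that $g|\partial D_j$ represents a Whitehead product $[a_j,b_j]$, where $a_j\in\pi_{c+1}(\Delta^{(k)})$ and $b_j\in\pi_k(\Delta^{(k)})$ are carried near $D_j$.
\end{lem}

\begin{proof}
There are a $\B$--bordism $W$ from $X$ to a manifold $N$ and a proper map $F\colon W\to\Delta_r$ which is the inclusion on $X$ and sends $N$ to $\Delta^{(k)}$. Call such a pair $(W,F)$ \emph{admissible}. The \emph{size} of a subset of $W$ is the diameter of the support of its $F$--image.

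A fine triangulation gives a locally finite handle decomposition of $W$ on a collar $X\times I$, in which the handles and the collar lines have uniformly bounded size. The handles are attached in order of index, and those of one index are disjoint. Each isotopy of attaching maps used below is supported in a disjoint, locally finite union of sets of uniformly bounded size. Hence it keeps the sizes bounded.

\emph{Step 1: handles of index at least $c+2$ can be discarded.} Their union is built from a collar of $N$ by the dual handles, which have index at most $k$. By \eqref{A}, $F|N$ extends over this union to a map into $\Delta^{(k)}$ close to $F$. Remove the union, and alter $F$ by the linear homotopy in a thin collar of the new boundary. The result is admissible.

\emph{Step 2: the lowest handles are trivial.} Suppose that all indices lie between $i$ and $c+1$. We claim that, after isotopies, the $i$--handles are attached inside disjoint balls $D_j\subset X\times 1$ forming a locally finite family of uniformly bounded diameter, and that their union with the collar is a boundary connected sum
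\begin{equation}\label{eq:sum}
(X\times I)\ \natural_j\ (S^i\times D^{n+1-i}).
\end{equation}
For $i=0$ we only choose a small ball in $X$ near each $0$--handle, and form the sum with one component of $S^0\times D^{n+1}$.

Let $i\ge1$. By \eqref{B} the attaching spheres bound singular $i$--discs $\delta_j$ in $X$ of uniformly bounded diameter. These form a locally finite family. Together with the core of its handle, $\delta_j$ gives a sphere in $W$, and so an element of $\pi_i(\B)$. This element is zero if $i\le c$. If $i=c+1$, it lies in the cyclic group $G$. Fix a singular sphere in $X$ whose image generates $G$. Its deck translates have the same property. Adding to $\delta_j$ a multiple of a nearby translate, we make the element zero and keep the diameters bounded.

Put the discs in general position. As $2i\le n$, they are immersed, their interiors miss all attaching spheres, and they have only isolated transverse double points. Double points occur only when $2i=n$, so that $i\ge2$. Join each double point to the boundary along one of its two sheets, using disjoint arcs. Delete from the discs thin half-disc neighbourhoods of the arcs, and drag the attaching spheres across these half-discs. This is an isotopy supported in disjoint neighbourhoods of the arcs, and it leaves the discs embedded and disjoint.

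Let $D_j$ be thin ball neighbourhoods of the discs, and shrink the attaching regions into them. Each handle now contributes a boundary summand which is a $D^{n+1-i}$--bundle over $S^i$. Its zero section is nullhomotopic in $\B$, so the bundle is stably trivial. It is trivial since $n+1-i>i$. This proves the claim.

\emph{Step 3: trading.} Let $i\le c$, and do surgery on the spheres $S^i\times0$ in \eqref{eq:sum}. They are nullhomotopic in $\B$, so the framings can be chosen to make the $\B$--structure extend \cite[Lemma 2]{K}. The map $F$ extends over each new piece within a nearby simplex of $\Delta$. Each summand $S^i\times D^{n+1-i}$ becomes $D^{i+1}\times S^{n-i}$, which has the same boundary. Thus each $i$--handle is replaced by a handle of index $n-i\ge c+2$.

The belt spheres of the new handles have dimension $i\le c$. The attaching spheres of the other handles have dimension at most $c$, and $2c<n$. Taking one index at a time, we therefore move these attaching spheres off the belt spheres, shrink the attaching regions, and push them off the new handles. The new handles may then be attached last, and Step 1 discards them. Now all indices lie between $i+1$ and $c+1$.

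Apply Step 1, then Steps 2 and 3 for $i=0,\dots,c$, and finally Step 2 for $i=c+1$. We obtain an admissible bordism in which $N$ is $X$ with each $D_j$ replaced by a punctured $S^{c+1}\times S^k$, of uniformly bounded size. Let $g$ be the restriction of $F|N$ to $X\setminus\bigcup\Int D_j$, and let $a_j,b_j$ be its restrictions to the two suitably oriented factors. The boundary of the punctured product is the Whitehead product of the factors.
\end{proof}

The next three lemmas are needed for the case $n=2k$, that is, $k=c+1$. Then $H_k(X)=\pi_k(X)$ carries the intersection form $u\cdot v$. Let $d\ge0$ generate the ideal of $\Z$ spanned by its values. We call $X$ \emph{semidefinite} if $k$ is even and $u\cdot u$ does not take both positive and negative values. We identify $\pi_k(\Delta^{(k)})$ with the group $Z$ of simplicial $k$--cycles of $\Delta$. A cycle is carried by $S$ exactly when its vertices lie in $S$.

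\begin{lem}\label{lem:div}
Let $n=2k$ and let $g\colon X^{(n-1)}\to\Delta^{(k)}$ be bounded. Then $g_*H_k(X)\subset dZ$. If $X$ is semidefinite and $g$ extends to a bounded map $X\to\Delta^{(k)}$, then $g_*H_k(X)=0$.
\end{lem}

\begin{proof}
As $k\le n-2$, the groups $H_k$ and $H^k_c$ of $X^{(n-1)}$ and of $X$ agree. For a $k$--simplex $\tau$, compose $g$ with the collapse $\Delta^{(k)}\to\tau/\partial\tau=S^k$. The composition is constant outside a compact set. It pulls the generator back to a class in $H^k_c(X)$, with Poincar\'e dual $u_\tau\in H_k(X)$. The coefficient of $\tau$ in $g_*x$ is $\pm u_\tau\cdot x$, which is divisible by $d$. If $g$ is defined on all of $X$, then $u_\tau\cdot u_\tau=0$, because the generator has square zero. For a semidefinite form this gives $u_\tau\cdot x=0$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{lem:theta}
Let $n=2k$, let $\pi$ be infinite, and suppose that $X$ is not semidefinite. Then there are a finite subcomplex $\Theta\subset X$ and a map $\theta\colon X^{(n-1)}\to S^k\vee S^k$, equal to the base point outside the interior of $\Theta$, with the following property. On the boundary of each positively oriented $n$--simplex $\sigma$ it is $m_\sigma$ times the Whitehead product of the two spheres, where $\sum_\sigma m_\sigma=\pm d$.
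\end{lem}

\begin{proof}
For $k\ge3$, each $u\in H_k(X)$ is represented by an embedded sphere. Its normal bundle $\nu(u)\in\pi_{k-1}(SO(k))$ depends only on $u$, and
\[
\nu(u+v)=\nu(u)+\nu(v)+(u\cdot v)\,t,
\]
where $t$ is the class of the tangent bundle of $S^k$ \cite{W1}. For $k=2$ we use embedded oriented surfaces and put $\nu(u)=u\cdot u$ and $t=2$. The same formula holds. In both cases $\nu(u)=0$ means that the normal bundle is trivial, and $\nu(u)+\nu(-u)=(u\cdot u)t$.

An orientation preserving deck transformation can move any compact set off any other. Adding distant translates of classes, we see that each of the sets $\{u\cdot v\}$, $\{u\cdot u\}$ and $\{\nu(u)\}$ is closed under addition. The first is therefore $d\Z$. The second is zero for odd $k$ and contains integers of both signs for even $k$, so it is a group. Given $u$, choose $w$ with $w\cdot w=-u\cdot u$. Then $\nu(u)+\nu(-u)+\nu(w)+\nu(-w)=0$, so the third set is a group too.

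Take $u,v$ with $u\cdot v=d$. Take $u',v'$ with $\nu(u')=-\nu(u)$ and $\nu(v')=-\nu(v)$, supported away from $u$, from $v$ and from each other. Then $u+u'$ and $v+v'$ are represented by framed submanifolds with intersection number $d$. Their Pontryagin--Thom maps form a compactly supported map $X\to S^k\times S^k$ of degree $\pm d$. Make it cellular by a compactly supported homotopy and restrict it to $X^{(n-1)}$. The restriction has the stated property, because $\pi_n(S^k\times S^k,S^k\vee S^k)\cong\Z$ by the Hurewicz theorem, and the boundary of a generator is the Whitehead product.
\end{proof}

The first half of the following proof is a matching argument of the kind used by Whyte \cite{Wh}.

\begin{lem}\label{lem:group}
Let $\pi$ be a countable group, let $\Phi\subset\pi$ be a finite set containing $1$, and let $L\ge1$. There is a map $\rho\colon\pi\to\pi$ such that, with
\[
A=\{\gamma\in\pi:\rho\text{ is not constant on }\gamma\Phi\},
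\]
there is a map $s\colon A\times\{1,\dots,L\}\to\pi\setminus A$ for which the sets $s(\gamma,l)\Phi$ are pairwise disjoint. These maps can be chosen so that $\gamma^{-1}\rho(\gamma)$ and $\gamma^{-1}s(\gamma,l)$ take only finitely many values.
\end{lem}

\begin{proof}
Suppose that $\pi$ is not amenable. Choose a maximal set $Y$ such that the sets $y\Phi$, $y\in Y$, are disjoint. Then $\pi=Y\Phi\Phi^{-1}$. Let $\rho$ equal $y$ on $y\Phi$, and let it be the identity elsewhere. Since the F\o lner condition fails, there is a finite $T\subset\pi$ with $|ST|\ge L|\Phi|^2|S|$ for all finite $S\subset\pi$. Hence $|Y\cap ST\Phi\Phi^{-1}|\ge L|S|$. Hall's marriage theorem gives an injection $s\colon\pi\times\{1,\dots,L\}\to Y$ with $s(\gamma,l)\in\gamma T\Phi\Phi^{-1}$.

Suppose that $\pi$ is amenable. By the theorem of Downarowicz, Huczek and Zhang \cite{DHZ}, for every $\varepsilon>0$ there is a partition of $\pi$ into left translates of finitely many finite sets such that each tile $T$ satisfies
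\[
|\{\gamma\in T:\gamma\Phi\not\subset T\}|\le\varepsilon|T|.
\]
Let $\rho$ collapse each tile to one of its points. Then $|T\cap A|\le\varepsilon|T|$. A maximal disjoint family of sets $\gamma\Phi\subset T$ has at least $(1-\varepsilon)|T|/|\Phi|^2$ members. For small $\varepsilon$ this is at least $L|T\cap A|$, so $s$ can be defined tile by tile.
\end{proof}

\begin{thm}\label{th:crit}
Let $X$ be $c$--connected, $c\ge1$, and let $k=n-c-1\ge0$.
\begin{enumerate}
\item Suppose that $2k>n$, or that $2k=n$ and $X$ is not semidefinite. Then $\dmc X\le k$ if and only if $[X]\in\F_k$.
\item Suppose that $2k<n$, or that $2k=n$ and $X$ is semidefinite. Then $\dmc X\le k$ if and only if $\mcd\pi\le k$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of \textup{(1)}]
Necessity is Lemma \ref{lem:ss}(1). Let $[X]\in\F_k$, and take $g$ from Lemma \ref{lem:surgery}. If $2k>n$, then $c+1<k$, so $a_j=0$ and $g$ extends to a bounded map on $X$. Now let $2k=n$. We may assume that $\pi$ is infinite, since otherwise $\dmc X=0$.

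For a bounded map $g\colon X^{(n-1)}\to\Delta^{(k)}$ and a positively oriented $n$--simplex $\sigma$, call $[g|\partial\sigma]\in\pi_{n-1}(\Delta^{(k)})$ the \emph{defect} at $\sigma$. We need a bounded map whose defects are all zero.

By a diffeomorphism supported in disjoint, slightly larger balls, we shrink each $D_j$ into the interior of an $n$--simplex. Then $g$ is defined on $X^{(n-1)}$. Its defect at $\sigma$ is a finite sum of Whitehead products of elements of $\pi_k(K(S))$, where $S$ is a set of vertices near $\sigma$. The ranks of these groups have a common bound $L_0$. By bilinearity, each defect is a sum of $L_0$ such products.

Take $r$ large and put $h=g\circ\iota\colon\Delta_r^{(k)}\to\Delta^{(k)}$. By Lemma \ref{lem:div} the image of $h_*$ on $\pi_k$ lies in $dZ$. So the defects of the bounded map $g_1=h\circ g$ have the form
\begin{equation}\label{eq:defect}
\sum_{l=1}^{L_0}d\,[a_l,b_l],\qquad a_l,b_l\in Z\text{ carried near }\sigma.
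\end{equation}
If $d=0$, we are done.

Otherwise take $\theta$ and $\Theta$ from Lemma \ref{lem:theta}. Enlarge $\Theta$ so that it contains a set $\Sigma$ of representatives of the $\pi$--orbits of $n$--simplices. Fix a vertex $v_0$ and an equivariant map $p\colon V\to\pi$. As $g_1$ is bounded, there is a finite set $\Phi\ni1$ such that, for all $\gamma$, the set $p^{-1}(\gamma\Phi)$ contains the vertices of $\gamma\Theta$ and the supports of the points of $g_1(\gamma\Theta^{(n-1)})$. Apply Lemma \ref{lem:group} with $L=L_0|\Sigma|$. Let $g_2$ be $g_1$ followed by the simplicial map $v\mapsto\rho(p(v))v_0$.

The map $g_2$ is bounded, and its defects still have the form \eqref{eq:defect}. It is constant on $\gamma\Theta^{(n-1)}$ whenever $\gamma\notin A$. So nonzero defects occur only in the sets $\gamma\Sigma$ with $\gamma\in A$. In each such set they consist of $L$ terms $d[a,b]$, which we label by the pairs $(\gamma,l)$.

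The complexes $s(\gamma,l)\Theta$ are disjoint, and $g_2$ is constant on the $(n-1)$--skeleton of each. Consider the term $d[a,b]$ with label $(\gamma,l)$. Represent $a$ and $b$ by spheres based at the value of $g_2$ on $s(\gamma,l)\Theta^{(n-1)}$ and lying in a nearby $K(S)$. On $s(\gamma,l)\Theta^{(n-1)}$ replace $g_2$ by
\[
(\pm a\vee b)\circ\theta\circ s(\gamma,l)^{-1}.
\]
This adds multiples of $[a,b]$ to the defects in $s(\gamma,l)\Theta$ and changes no other defect. We choose the sign so that the added terms have sum $-d[a,b]$. Doing this for all labels gives a bounded map.

If two $n$--simplices share a facet, then altering the map on that facet by a class $\beta\in\pi_{n-1}(\Delta^{(k)})$ transfers $\beta$ from one defect to the other. Transfer each added term to the simplex of the corresponding term $d[a,b]$, along a chain of adjacent simplices of uniformly bounded length. Each facet is altered finitely many times, by classes carried near it. So the resulting map is bounded, and all its defects vanish.
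\end{proof}

\begin{proof}[Proof of \textup{(2)}]
Sufficiency is clear. Let $g\colon X\to\Delta^{(k)}$ be bounded, and for any $r$ put $h_r=g\circ\iota\colon\Delta_r^{(k)}\to\Delta^{(k)}$. Then $h_r$ is nullhomotopic on $K(S)$ whenever $S$ has diameter at most $r$. For $2k<n$ this holds because $k+1\le c+1$, so that $h_r$ extends to $\Delta_r^{(k+1)}$. In the semidefinite case it follows from Lemma \ref{lem:div}, since $K(S)$ is homotopy equivalent to a wedge of $k$--spheres.

Suppose that $f\colon\Delta_R^{(j)}\to\Delta^{(k)}$ is bounded. For large $r$ it sends the boundary of each $(j+1)$--simplex of $\Delta_R$ into some $K(S)$ as above. Therefore $h_r\circ f$ extends to a bounded map $\Delta_R^{(j+1)}\to\Delta^{(k)}$. Starting with the inclusion of $\Delta_R^{(k)}$, we reach $\Delta_R$ in finitely many steps.
\end{proof}

\section{The construction of examples}

The first construction takes any element of a stable stem in place of the framed circle of \cite{B2}.

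\begin{thm}\label{th:ex1}
If $c\ge1$, $\pi_c^s\ne0$ and $n\ge2c+2$, there is a closed stably parallelizable $n$--manifold with $\pi=\Z^{n-c}$ such that $X$ is $c$--connected and $\dmc X=n-c$.
\end{thm}

\begin{proof}
Put $m=n-c$, and let $Q$ be a stably framed $c$--manifold representing a nonzero $\alpha\in\pi_c^s$. Since $c+1\le n/2$, framed surgery below the middle dimension \cite[Theorem 1.2]{W2} turns the projection $T^m\times Q\to T^m$ into a $(c+1)$--connected map $M\to T^m$. Then $\pi=\Z^m$ and $X$ is $c$--connected. The lift $f\colon X\to\R^m$ is a quasi-isometry, so $\dmc X\le m$. Its Pontryagin manifold represents $\alpha$.

Suppose that $g\colon X\to\Delta^{(m-1)}$ is bounded. Let $\ell\colon\Delta\to\R^m$ be the affine extension of $f|V$. Then $\ell\circ g$ is at bounded distance from $f$, and so is properly homotopic to it. Its image lies in a locally finite union of convex polytopes of dimension less than $m$, so it has an empty Pontryagin manifold. This contradicts $\alpha\ne0$.
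\end{proof}

The second construction does not need a nonzero stem.

\begin{thm}\label{th:ex2}
For every odd $c\ge5$ there is a closed manifold of dimension $n=2c+2$ such that $X$ is $c$--connected and semidefinite, and $\dmc X=n-c$.
\end{thm}

\begin{proof}
Let $\Gamma$ be a torsion-free subgroup of finite index in the right-angled Coxeter group whose nerve is a flag triangulation of $\R P^2$. It has a finite $3$--dimensional classifying space, $H^3(\Gamma;\Z_2\Gamma)\ne0$, and $\cd_\Q\Gamma=2$ (see \cite{BM} and \cite[Section 8.5]{Da}). Put $k=c+1$ and $\pi=\Gamma\times\Gamma\times\Z^{k-5}$. Then $B\pi$ can be taken to be a finite simplicial complex of dimension $k+1$. We have $\cd_\Q\pi\le k-1$, and $\cd\pi=k+1$ by the K\"unneth formula over $\Z_2$. By Remark \ref{rem:finite} and Theorem \ref{th:crit}(2), it is enough to find a closed $2k$--manifold with group $\pi$ and $c$--connected semidefinite universal covering.

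Embed the $k$--skeleton $Y$ of $B\pi$ in $\R^{2k+1}$, and let $M_0$ be the boundary of a smooth regular neighbourhood $U$. The pair $(U,M_0)$ is $k$--connected, so $M_0$ has group $\pi$ and $c$--connected universal covering. With coefficients in $\Lambda=\Q\pi$, the sequence of this pair and duality give
\[
0\to H^k(Y;\Lambda)\to H_k(M_0;\Lambda)\to H_k(Y;\Lambda)\to0.
\]
The submodule is isotropic for the equivariant intersection form $\lambda$, and it pairs with the quotient by evaluation. The quotient is the free module $C_{k+1}(B\pi;\Lambda)$. The evaluation map $H^k(Y;\Lambda)\to C^{k+1}(B\pi;\Lambda)$ has kernel $H^k(\pi;\Lambda)=0$ and cokernel $H^{k+1}(\pi;\Lambda)=0$. Since $k$ is even and $2$ is invertible in $\Lambda$, the form $\lambda$ is a hyperbolic hermitian form on a free module. Diagonalizing it and clearing denominators, we find an orthogonal $\Lambda$--basis $x_1,y_1,\dots,x_q,y_q\in\pi_k(M_0)$ with
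\[
\lambda(x_i,x_i)=2N,\qquad\lambda(y_i,y_i)=-2N
\]
for a positive integer $N$.

Let $Q$ be a closed $c$--connected almost parallelizable $2k$--manifold whose form is a sum of at least two copies of the positive definite form $E_8$. It is obtained by capping off a boundary sum of Milnor plumbings, which is possible as the group of homotopy $(2k-1)$--spheres is finite \cite{KM}. The form $E_8$ contains four orthogonal roots, so it represents all even nonnegative integers. A root in one copy plus a vector of square $2N-2$ in another is a primitive class of square $2N$.

Let $M_1=M_0\#Q_1\#\cdots\#Q_q$, where the $Q_i$ are copies of $Q$, and let $z_i\in H_k(Q_i)$ be such primitive classes. The classes $e_i=y_i+z_i$ satisfy $\lambda(e_i,e_j)=0$. By unimodularity there are $w_j\in H_k(Q_j)$ with $\lambda(e_i,w_j)=\delta_{ij}$. The tangent bundle of $M_1$ is stably trivial off a point, so the $e_i$ are represented by framed immersed spheres. Their self-intersection invariants satisfy $\mu+\bar\mu=0$. As $k$ is even and $M_1$ is orientable, this forces $\mu=0$. By the Whitney trick \cite[Theorem 5.2]{W2} the spheres may be taken embedded and disjoint.

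Let $M$ be the result of surgery on them. Because of the dual classes $w_j$, its universal covering $X$ is $c$--connected and $H_k(X)=J^\perp/J$, where $J$ is the $\Z\pi$--span of the $e_i$. Rationally this is an orthogonal sum of translates of the lines $\Q x_i$ and of the spaces $e_i^\perp/\Q e_i$, formed in $\Q y_i\oplus H_k(Q_i;\Q)$. The last space is nondegenerate with exactly one negative square, so $e_i^\perp/\Q e_i$ is positive definite. Hence $X$ is semidefinite.
\end{proof}

\section{The main theorem}\label{sec:main}

It remains to treat the dimensions below $2c+2$. The case $n=3$, $c=1$ of the next lemma is the theorem of \cite{B1}.

\begin{lem}\label{lem:low}
If $X$ is $c$--connected and $1\le c<n\le2c+1$, then $\dmc X\ne n-c$.
\end{lem}

\begin{proof}
Put $m=n-c$, so that $1\le m\le c+1$. Let $g\colon X\to\Delta_r^{(m)}$ be a bounded cellular map, with chain map $g_\#$. We show that $\dmc X<m$.

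For an $m$--simplex $\tau$ of $\Delta_r$, the coefficient of $\tau$ in $g_\#$ is an $m$--cocycle on $X$ supported near $\tau$. Since $H^m_c(X)\cong H_c(X)=0$, it is the coboundary of a finitely supported cochain $b_\tau$. We may take $b_\tau$ supported near $\tau$, because the cocycles supported in a given finite set form a finitely generated group and $\pi$ acts cocompactly. For an $(m-1)$--chain $x$ of $X$ put
\[
b(x)=\sum_\tau b_\tau(x)\tau,\qquad\phi(x)=g_\#(x)-\partial b(x).
\]
The chain $\phi(x)$ is supported near the support of $x$. As $g_\#=b\partial$ on $m$--chains, $\phi$ vanishes on boundaries.

Let $m\ge3$. Alter $g$ on each $(m-1)$--simplex $x$ by the class $-\partial b(x)\in\pi_{m-1}(\Delta^{(m-1)})$. The new map on $X^{(m-1)}$ induces $\phi$. By the Hurewicz theorem it extends to a bounded map $g'\colon X^{(m)}\to\Delta^{(m-1)}$. Then $g'\circ\iota\circ g\colon X\to\Delta^{(m-1)}$ is bounded.

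Let $m=2$. All edge paths between two given vertices $v,w$ have the same image under $\phi$, since $H_1(X)=0$. This image has boundary $g(w)-g(v)$. So it gives a sequence of vertices from $g(v)$ to $g(w)$, with bounded steps, each of which is near every edge path from $v$ to $w$. Applying this to a geodesic, we see that one of these vertices is near its midpoint. Hence every edge path from $v$ to $w$ passes near that midpoint. By Manning's bottleneck criterion \cite[Theorem 4.6]{Ma}, this property implies that $X^{(1)}$ is quasi-isometric to a tree. Thus $X$ has a uniformly bounded open cover of multiplicity $2$, and $\dmc X\le1$.

Let $m=1$. The nonzero $0$--chain $\phi(v)$ does not depend on the vertex $v$, and it is supported near $v$. So $X$ is compact and $\dmc X=0$.
\end{proof}

\begin{main}
\textup{(1)} Let $M$ be a closed $n$--manifold, $n\ge4$, with fundamental group $\pi$ and universal covering $X$, and let $\dmc X<n$. Then $\dmc X=n-1$ if and only if at least one of the following holds:
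\begin{enumerate}
\item[(a)] $X$ is spin and $\kappa(M)\ne0$;
\item[(b)] $n=4$, the intersection form on $H_2(X)$ is semidefinite, and $\mcd\pi>2$.
\end{enumerate}

\textup{(2)} Let $1\le c<n$. A closed $n$--manifold whose universal covering is $c$--connected and has macroscopic dimension $n-c$ exists if and only if
\[
n\ge2c+2\ \text{ and }\ \pi_c^s\ne0,\qquad\text{or}\qquad n=2c+2\ \text{ and }\ c\text{ is odd}.
\]
\end{main}

\begin{proof}
(1) Take $c=1$ and $k=n-2$. We have $[X]\in\F_{n-1}$. Since $\Omega_1^{SO}=0$, Lemma \ref{lem:ss} shows that (a) is equivalent to $[X]\notin\F_{n-2}$, and that it implies $\dmc X=n-1$. Condition (b) implies the same by Theorem \ref{th:crit}(2). Suppose that both conditions fail. If $n=4$ and $X$ is semidefinite, then $\dmc X\le\mcd\pi\le2$. In all other cases Theorem \ref{th:crit}(1) gives $\dmc X\le n-2$.

(2) Since $\pi_1^s$ and $\pi_3^s$ are nonzero, Theorems \ref{th:ex1} and \ref{th:ex2} provide all the required manifolds. Conversely, let $X$ be $c$--connected with $\dmc X=n-c$. By Lemma \ref{lem:low} we have $n\ge2c+2$. If $\pi_c^s=0$, then $[X]\in\F_{n-c}=\F_{n-c-1}$ by Lemma \ref{lem:ss}. So the hypothesis of Theorem \ref{th:crit}(1) must fail. This means that $n=2c+2$ and $X$ is semidefinite, and in particular that $c$ is odd.
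\end{proof}

\begin{cor}
Let $n\ge5$, and let $\pi$ be the fundamental group of a closed smooth aspherical $m$--manifold $N$. Then $\dmc X=n-1$ if and only if $m=n-1$, $X$ is spin, and the Pontryagin manifold of the lifted classifying map $X\to\widetilde N$ is nonzero in $\Omega_1^{\mathrm{Spin}}$.
\end{cor}

\begin{proof}
By Remark \ref{rem:finite} we may compute $\kappa$ in $\widetilde N$, whose locally finite homology is concentrated in degree $m$. So $\kappa(M)$ can be nonzero only if $m=n-1$. In that case $\dmc X<n$, and $\kappa(M)\in\Z_2$ is the class of the Pontryagin manifold.
\end{proof}

\begin{rem}
Bolotov's manifold is of type (a). It is a principal circle bundle over an oriented $3$--manifold, so it is parallelizable, and a fibre inherits the nonbounding spin structure. Hence $\kappa$ is the sum of the copies of $\R^3$ in the universal covering of $S^1\vee T^3$, a nonzero cycle of top dimension.

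The connectivity assumption in (2) cannot be weakened. For $c\ge2$, the universal covering of $T^{n-c}\times S^c$ is $(c-1)$--connected and has macroscopic dimension $n-c$.
\end{rem}

Theorem \ref{th:ex2} realizes the analogue of (b) in the dimensions $12,16,20,\dots$. We have not constructed manifolds of type (b) in dimension $4$.

\begin{question}
Which groups $\pi$ with $\mcd\pi>2$ are fundamental groups of closed $4$--manifolds with semidefinite $X$ and $\dmc X<4$?
\end{question}

\end{document}
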